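# Unconditional Limits of Tractable Marginalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A function is tractable for marginalization if its sum over any subcube can be computed in polynomial time. Assuming $\mathsf{FP}\ne\#\mathsf P$, Broadrick, Agarwal, Van den Broeck and Bläser (2025) showed that such a function need not support Hamming weight marginalization, and so need not have small uniform arithmetic circuits. We remove the assumption and obtain an exponential gap. We give a tractable distribution on $n$ bits for which one Hamming weight marginal, and every circuit over the rationals, takes $(3/2)^{n-o(n)}$ bits to write down. For Hamming weight marginals the base $3/2$ is optimal. If probabilities may involve square roots, the same lower bound holds for the size of circuits with arbitrary complex constants. We also settle both questions left open in that paper: virtual evidence marginalization is strictly stronger than Hamming weight marginalization, and there is a $\mathsf P$-complete marginalization problem. All of these results come from building tractable functions out of list-decodable codes.

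## 1 Introduction

Most questions put to a probabilistic model ask for the total weight of the assignments that agree with some evidence. Such sums are hard to compute in general. The standard models that make them easy, from hidden Markov models to determinantal point processes, share one explanation: a small arithmetic circuit computes the multilinear polynomial of the distribution (Broadrick et al., 2024).

Broadrick et al. (2025) investigated whether this is the only possible explanation. They placed the class $\mathsf{UFMAC}$ of functions with such circuits at the bottom of a hierarchy
$$\mathsf{UFMAC}\subseteq\mathsf{PVM}\subseteq\mathsf{PHM}\subseteq\mathsf{PM}\subseteq\mathsf{FP}.$$
The three middle classes contain the functions that are tractable for virtual evidence, Hamming weight and ordinary marginalization, respectively. Their main theorem is that $\mathsf{PHM}\neq\mathsf{PM}$, and hence $\mathsf{UFMAC}\ne\mathsf{PM}$, provided that $\mathsf{FP}\ne\#\mathsf P$. This leaves a natural question. *Can these forms of marginalization be separated with no unproven assumption, and how far apart are they?*

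We prove unconditionally that
$$\mathsf{PVM}\subsetneq\mathsf{PHM}\subsetneq\mathsf{PM},$$
with exponential gaps witnessed by probability distributions. Table 1 summarizes the results.

| | Broadrick et al. (2025) | This paper |
|---|---|---|
| $\mathsf{PHM}\ne\mathsf{PM}$ | if $\mathsf{FP}\ne\#\mathsf P$ | unconditional, with gap $(3/2)^{n-o(n)}$ (Theorem 4.3) |
| $\mathsf{PVM}\ne\mathsf{PHM}$ | open | unconditional (Theorem 5.2) |
| Circuits for tractable functions | not uniform of polynomial size, if $\mathsf{FP}\ne\#\mathsf P$ | $(3/2)^{n-o(n)}$ bits (Theorem 4.3), or that many gates if values involve square roots (Theorem 5.4) |
| $\mathsf P$-complete marginalization | open | exists, for a Boolean function (Theorem 6.3) |

*Table 1. Earlier and new results on the hierarchy.*

The main idea is to add up exponentially many simple functions, chosen so that any one marginal query cancels all but a few of them. Finding the survivors is a list-decoding problem (Section 3). The weights of the summands are then entirely ours to choose. Reciprocals of primes separate the classes (Sections 4 and 5), their square roots defeat circuits with arbitrary constants (Section 5.1), and Boolean weights embed any polynomial time computation in a tractable function (Section 6).

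The class separations concern exact inference on rational valued functions, which is the setting in which the classes were defined. They work by forcing a long answer. We show that this is unavoidable: any separating function whose values have a short common denominator would prove $\mathsf{FP}\ne\#\mathsf P$ (Proposition 4.5).

Preprints of November 2026 announce $\mathsf{VP}\ne\mathsf{VNP}$ (Claude, 2026; OpenAI, 2026). They yield quasi-polynomial circuit lower bounds for tractable Boolean functions, but they do not separate $\mathsf{PM}$, $\mathsf{PHM}$ and $\mathsf{PVM}$. None of our theorems depends on them. Section 7 compares the results.

## 2 Tractable Queries and Circuits

We follow the definitions of Broadrick et al. (2025). A function family $f=(f_n)$ has $f_n:\{0,1\}^n\to\mathbb Q$, and we drop the subscript when it is clear. Rationals are written as fractions of binary integers. Logarithms are in base two.

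### 2.1 Multilinear Polynomials and Circuits

For $v\in\{0,1\}^n$ let $\delta_v(x)=\prod_{v_i=1}x_i\prod_{v_i=0}(1-x_i)$. The multilinear polynomial of $f$ is $p_f=\sum_v f(v)\delta_v$. It is the only multilinear polynomial that agrees with $f$ on $\{0,1\}^n$.

An arithmetic circuit builds a polynomial from variables and constants by sums and products. Its size is its number of nodes and edges. We have $f\in\mathsf{UFMAC}$ if a polynomial time machine, given $1^n$, prints a circuit for $p_{f_n}$ whose nodes all have polynomially bounded degree, with constants counted as variables. Our lower bounds need neither uniformity nor the degree bound.

### 2.2 Marginalization Problems

Let $\Sigma=\{0,1,*\}$. For $m\in\Sigma^n$, let $X_m$ be the set of $x\in\{0,1\}^n$ with $x_i=m_i$ whenever $m_i\ne *$. We write
$$f[m]=\sum_{x\in X_m}f(x).$$

**Definition 2.1 (The classes $\mathsf{PM}$, $\mathsf{PHM}$, $\mathsf{PVM}$).**

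- $\mathrm{MAR}(f)$ maps $m$ to $f[m]$.
- $\mathrm{HMAR}(f)$ maps $(m,j)$ to the sum of $f(x)$ over the $x\in X_m$ of Hamming weight $|x|=j$.
- $\mathrm{VMAR}(f)$ maps $x\in\mathbb Q^n$ to $p_f(x)$.

The classes $\mathsf{PM}$, $\mathsf{PHM}$ and $\mathsf{PVM}$ consist of the families for which the respective problem is solvable in polynomial time.

**Theorem 2.2 (Broadrick et al., 2025).** *We have $\mathsf{UFMAC}\subseteq\mathsf{PVM}\subseteq\mathsf{PHM}\subseteq\mathsf{PM}\subseteq\mathsf{FP}$. There is a Boolean valued $f_{\mathrm{aff}}\in\mathsf{PM}$ for which $\mathrm{HMAR}(f_{\mathrm{aff}})$ is $\#\mathsf P$-hard.*

**Number theory basics.** Primality is decidable in polynomial time (Agrawal et al., 2004). By Chebyshev's bound there are $\Omega(2^k/k)$ primes below $2^k$. For a prime $w$, a rational is *$w$-integral* if $w$ does not divide its reduced denominator. These rationals form a ring.

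## 3 Tractable Marginalization from Codes

It is easy to make a sum long. Suppose $f(x)=1/w$ when $x$ is the binary expansion of a prime $w$, and $f(x)=0$ otherwise. Then $f\in\mathsf{FP}$, while $f[*^n]$ has exponentially many bits. The difficulty is to make a Hamming weight marginal long while *all* $3^n$ ordinary marginals remain short and easy to compute. We achieve this by cancellation.

### 3.1 Cancelling Functions

To each symbol $c\in\Sigma$ we attach a linear function $g_c$ whose marginal vanishes exactly on the query $c$.

| | $m=0$ | $m=1$ | $m=*$ |
|---|---|---|---|
| $g_0(x)=-x$ | $0$ | $-1$ | $-1$ |
| $g_1(x)=1-x$ | $1$ | $0$ | $1$ |
| $g_*(x)=1-2x$ | $1$ | $-1$ | $0$ |

For $c\in\Sigma^n$ let $G_c(x)=\prod_i g_{c_i}(x_i)$. We say that $c$ *avoids* $m$ if $c_i\ne m_i$ for every $i$. Since $G_c[m]=\prod_i g_{c_i}[m_i]$, the table gives the following.

**Lemma 3.1.** *If $c$ avoids $m$, then $G_c[m]=\pm1$, and otherwise $G_c[m]=0$. For Boolean $x$ we have $G_c(x)\in\{0,(-1)^{|x|}\}$.*

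**Example 3.2 (Cancellation).** For $c=(0,1,*)$, the only nonzero values of $G_c$ are $G_c(100)=-1$ and $G_c(101)=1$. They cancel whenever $x_3$ is marginalized. They have different Hamming weights, so a Hamming weight query still detects them.

### 3.2 Avoidance Codes

**Definition 3.3 (Avoidance code).** A map $E:\{0,1\}^k\to\Sigma^n$ is an *avoidance code of list size $\ell$* if, for every $m\in\Sigma^n$, the set
$$\Lambda(m)=\{w:E(w)\text{ avoids }m\}$$
has at most $\ell$ elements. It is *balanced* if each codeword contains each symbol exactly $n/3$ times. A family of codes is *efficient* if $n$, $E(w)$ and $\Lambda(m)$ are computable in time polynomial in $k$.

These are the zero-error list-decodable codes for the $3/2$ channel of Elias (1988). Appending stars to every codeword does not increase the list size, and the new list is obtained by filtering the old one.

Given weights $a:\{0,1\}^k\to\mathbb R$, define
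$$H_a=\sum_{w\in\{0,1\}^k}a(w)\,G_{E(w)}.$$
By Lemma 3.1,
$$H_a[m]=\sum_{w\in\Lambda(m)}a(w)\,G_{E(w)}[m].\tag{1}$$
So for an efficient code, a marginal of $H_a$ is a signed sum of polynomially many weights, and we can find those weights in polynomial time. No structure is required of $a$.

A very simple code already works.

**Proposition 3.4 (The pair code).** *For $k\ge2$ and $1\le i<j\le k$, let $E(w)_{ij}$ be $1$ if $w_i=w_j=0$, be $0$ if $w_i=w_j=1$, and be $*$ otherwise. This is an efficient avoidance code of length $\binom k2$ and list size $k+1$.*

*Proof.* Fix $m$. Let $S_j$ be the set of prefixes in $\{0,1\}^j$ whose code symbols differ from $m$ on all pairs within the first $j$ positions. Every element of $S_j$ extends an element of $S_{j-1}$.

Suppose two distinct elements of $S_{j-1}$ each have both extensions in $S_j$. They differ at some position $i<j$, so their four extensions take all four values on positions $(i,j)$. One of these values is encoded by $m_{ij}$, a contradiction.

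Hence $|S_j|\le|S_{j-1}|+1$. Starting from the empty prefix, we compute $S_1,\dots,S_k=\Lambda(m)$ in turn. Each has at most $k+1$ elements. ∎

This is the dimension one case of the Sauer–Shelah lemma (Sauer, 1972; Shelah, 1972). To get optimal exponents we need shorter codes. Each codeword avoids exactly $2^n$ of the $3^n$ queries, so every avoidance code satisfies $2^k\le\ell\,(3/2)^n$. Let $\rho=\log(3/2)\approx0.585$. The next theorem meets this limit asymptotically.

**Theorem 3.5.** *There is an efficient family of balanced avoidance codes $E_k:\{0,1\}^k\to\Sigma^{\nu(k)}$, defined for all sufficiently large $k$, with list size at most $k$ and length $\nu(k)=(1+o(1))\,k/\rho$.*

The proof combines standard tools from coding theory and is given in full in Appendix A.

## 4 Hamming Weight Marginalization

We now turn $H_a$ into a probability distribution. Given $n$, let $k\le n$ be the largest integer for which $E_k$ is defined and $\nu(k)\le n$. Then $k\ge(\rho-o(1))n$. Let $E$ be $E_k$ padded with stars to length $n$, and let $h=\nu(k)/3$. Every codeword has $h$ zeros, $h$ ones and $n-2h\ge1$ stars. The list size is at most $n$.

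**Definition 4.1 (Planted distribution).** For weights $a:\{0,1\}^k\to[0,1)$, let
$$f^a(x)=2^{-n}\Big(1+\frac1nH_a(x)\Big).$$
For the finitely many $n$ that admit no $k$, let $f^a$ be uniform.

**Lemma 4.2.** *The function $f^a$ is a strictly positive probability mass function. If $a$ is rational valued and computable in polynomial time, then $f^a\in\mathsf{PM}$. Moreover, with $A=\sum_wa(w)$,*
$$\mathrm{HMAR}(f^a)(*^n,h)=2^{-n}\left(\binom nh+\frac{(-1)^h}{n}A\right),\tag{2}$$
$$p_{f^a}(\tfrac13,\dots,\tfrac13)=2^{-n}\left(1+\frac{(-2)^h}{n\,3^n}A\right).\tag{3}$$

*Proof.* Applying (1) with $m=x$ gives $|H_a(x)|<n$, so $f^a(x)>0$. Every codeword contains a star, so $H_a[*^n]=0$ and the values of $f^a$ sum to one. Since $f^a[m]=2^{-n}(|X_m|+H_a[m]/n)$, equation (1) also gives the marginalization algorithm.

For every codeword $c$ and an indeterminate $\tau$,
$$\sum_{x\in\{0,1\}^n}G_c(x)\,\tau^{|x|}=\prod_i\big(g_{c_i}(0)+\tau g_{c_i}(1)\big)=(-\tau)^h(1-\tau)^{n-2h}.$$
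The coefficient of $\tau^h$ is $(-1)^h$, which proves (2).

The expression in Definition 4.1 is multilinear, so it equals $p_{f^a}$. At $1/3$ the functions $g_0,g_1,g_*$ take the values $-\frac13,\frac23,\frac13$, which proves (3). ∎

Thus an ordinary marginal involves at most $n$ weights, while a single Hamming weight marginal involves all $2^k$ of them.

### 4.1 Separating $\mathsf{PHM}$ from $\mathsf{PM}$ with Primes

Read each message $w\in\{0,1\}^k$ as an integer. Let $\mathcal P$ be the set of primes $w$ with $n<w<2^k$, and let $M=|\mathcal P|$. By Chebyshev's bound,
$$M\ge(3/2)^{n-o(n)}.$$
Let $f_{\mathrm{rec}}$ be the planted distribution with $a(w)=1/w$ for $w\in\mathcal P$ and $a(w)=0$ otherwise.

**Theorem 4.3.** *The distribution $f_{\mathrm{rec}}$ lies in $\mathsf{PM}$, and the following hold for all sufficiently large $n$.*

1. *The reduced denominator of $\mathrm{HMAR}(f_{\mathrm{rec}})(*^n,h)$ has at least $(3/2)^{n-o(n)}$ bits.*
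2. *In every arithmetic circuit over $\mathbb Q$ that computes $p_{f_{\mathrm{rec}}}$, the constants have total length at least $(3/2)^{n-o(n)}$ bits.*

*In particular, $f_{\mathrm{rec}}\in\mathsf{PM}\setminus\mathsf{PHM}$ and $f_{\mathrm{rec}}\notin\mathsf{UFMAC}$.*

*Proof.* The weights are computable in polynomial time by primality testing, so $f_{\mathrm{rec}}\in\mathsf{PM}$ by Lemma 4.2.

Fix $w\in\mathcal P$. Exactly one term of $A=\sum_{w'\in\mathcal P}1/w'$ fails to be $w$-integral, so $A$ is not $w$-integral. Since $w>n\ge3$, both $2$ and $n$ are units among the $w$-integral rationals. Hence the value (2) is not $w$-integral either. Its denominator is therefore divisible by every prime in $\mathcal P$, and so is at least $2^M$. This proves the first claim.

Now suppose that all constants of a circuit for $p_{f_{\mathrm{rec}}}$ are $w$-integral for some $w\in\mathcal P$. Then so are its values at all Boolean points, and so is the sum (2), a contradiction. Hence each prime in $\mathcal P$ divides the denominator of some constant. The product of these denominators is at least $2^M$, which proves the second claim.

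Finally, a polynomial time machine can print only polynomially many bits. ∎

### 4.2 The Limits of This Separation

A priori, a Hamming weight marginal could need about $2^n$ bits. Tractability of ordinary marginals rules this out, and shows that the base in the first claim of Theorem 4.3 is optimal. Write $D_n$ for the least common denominator of the values of $f_n$.

**Proposition 4.4.** *If $f\in\mathsf{PM}$, then $D_n$ and every answer to $\mathrm{HMAR}(f)$ have at most $(3/2)^n\,\mathrm{poly}(n)$ bits.*

*Proof.* We first show that a nonzero function $\phi$ from $\{0,1\}^n$ to a field has at least $2^n$ nonzero marginals. This is clear for $n=0$. For $n>0$, let $\phi_0$ and $\phi_1$ be the restrictions of $\phi$ obtained by fixing the last variable. The marginals of $\phi$ are those of $\phi_0$, $\phi_1$ and $\phi_0+\phi_1$. At least two of these three functions are nonzero, so the claim follows by induction.

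Let $T=\mathrm{poly}(n)$ bound the length of every $f[m]$. Let $\pi$ be a prime dividing $D_n$, and let $\pi^e$ be its largest power that does so. By minimality of $D_n$, the integer valued function $D_nf$ is nonzero modulo $\pi$. So for at least $2^n$ queries $m$, the integer $D_nf[m]$ is not divisible by $\pi$. For each of these queries, $\pi^e$ divides the denominator of $f[m]$.

It follows that $D_n^{2^n}$ divides the product of the denominators of all $3^n$ marginals. Hence $\log D_n\le(3/2)^nT$. Every answer to $\mathrm{HMAR}(f)$ is an integer multiple of $1/D_n$ of absolute value at most $2^{n+T}$, which gives the bound. ∎

Long denominators are also the only way to avoid proving $\mathsf{FP}\neq\#\mathsf P$.

**Proposition 4.5.** *Suppose $\mathsf{FP}=\#\mathsf P$. If $f\in\mathsf{FP}$ and $D_n$ has polynomially many bits, then $f\in\mathsf{PVM}$.*

*Proof.* The hypothesis gives $\mathsf P=\mathsf{NP}$, which lets us find $D_n$. Start with $D=1$. While some $x$ has $Df(x)\notin\mathbb Z$, find such an $x$ and replace $D$ by the least common multiple of $D$ and the denominator of $f(x)$. Each round at least doubles $D$, and $D$ always divides $D_n$. So we reach $D_n$ in polynomially many rounds.

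For integers $\alpha_i$ and $\beta_i\neq0$,
$$D_n\Big(\prod_i\beta_i\Big)\,p_f\Big(\frac{\alpha_1}{\beta_1},\dots,\frac{\alpha_n}{\beta_n}\Big)=\sum_{v\in\{0,1\}^n}D_nf(v)\prod_{v_i=1}\alpha_i\prod_{v_i=0}(\beta_i-\alpha_i).$$
Each summand is an integer computable in polynomial time. The sum is therefore a difference of two $\#\mathsf P$ functions, and so lies in $\mathsf{FP}$. ∎

## 5 Virtual Evidence Marginalization

To separate the next two classes, we make Hamming weight uninformative by pairing each variable with its negation. Broadrick et al. (2025) use the same device on the auxiliary variables of $f_{\mathrm{aff}}$. For $x,y\in\{0,1\}^n$, let
$$\tilde f(x,y)=\begin{cases}f(x)&\text{if }y_i=1-x_i\text{ for all }i,\\0&\text{otherwise.}\end{cases}$$
On odd input lengths we add one variable that is forced to be zero. If $f$ is Boolean valued, or is a distribution, then so is $\tilde f$.

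**Lemma 5.1.** *If $f\in\mathsf{PM}$, then $\tilde f\in\mathsf{PHM}$. Moreover, $p_{\tilde f}(x,\frac12,\dots,\frac12)=2^{-n}p_f(x)$.*

*Proof.* Every point in the support of $\tilde f$ has weight $n$. So a Hamming weight query has answer zero unless $j=n$, in which case it is an ordinary marginal of $\tilde f$. Evidence on $y_i$ translates into evidence on $x_i$. The translated evidence is either contradictory, giving zero, or a query to $\mathrm{MAR}(f)$.

For the identity, write $\bar v$ for the complement of $v$. Then $p_{\tilde f}(x,y)=\sum_vf(v)\delta_v(x)\delta_{\bar v}(y)$, and $\delta_{\bar v}(\frac12,\dots,\frac12)=2^{-n}$. ∎

**Theorem 5.2.** *The distribution $\tilde f_{\mathrm{rec}}$ lies in $\mathsf{PHM}\setminus\mathsf{PVM}$. On $2n$ variables, the answer to the query $(\frac13,\dots,\frac13,\frac12,\dots,\frac12)$ has at least $(3/2)^{n-o(n)}$ bits.*

*Proof.* By Lemma 5.1, $\tilde f_{\mathrm{rec}}\in\mathsf{PHM}$ and the answer is $2^{-n}$ times the value (3). For each $w\in\mathcal P$, the numbers $2$, $3$ and $n$ are units among the $w$-integral rationals, and $A$ is not $w$-integral. So every prime in $\mathcal P$ divides the denominator of the answer. ∎

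This settles the first open question of Broadrick et al. (2025). For Boolean functions we can identify exactly the assumption that is needed.

**Corollary 5.3.** *Restricted to Boolean valued functions, each of $\mathsf{PVM}\ne\mathsf{PHM}$ and $\mathsf{PHM}\ne\mathsf{PM}$ is equivalent to $\mathsf{FP}\ne\#\mathsf P$.*

*Proof.* If $\mathsf{FP}=\#\mathsf P$, the three restricted classes coincide by Proposition 4.5. Otherwise $f_{\mathrm{aff}}\in\mathsf{PM}\setminus\mathsf{PHM}$ by Theorem 2.2, so $f_{\mathrm{aff}}\notin\mathsf{PVM}$. Lemma 5.1 then gives $\tilde f_{\mathrm{aff}}\in\mathsf{PHM}\setminus\mathsf{PVM}$. ∎

### 5.1 Lower Bounds for Unit Cost Arithmetic

One might hope that the gap disappears once any number can be stored in a single register or circuit constant. For real valued distributions it does not.

We consider the real RAM of Erickson et al. (2022) with its optional square root instruction. Its real registers are filled from integers by exact, unit cost applications of $+,-,\times,\div$ and $\sqrt{\ }$. Let $f_{\mathrm{root}}$ be the planted distribution with $a(w)=1/\sqrt w$ for $w\in\mathcal P$ and $a(w)=0$ otherwise.

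**Theorem 5.4.** *Every marginal of $f_{\mathrm{root}}$ is a rational number plus a rational combination of at most $n$ square roots of primes. A Turing machine finds this expression in polynomial time, so a real RAM with square roots solves $\mathrm{MAR}(f_{\mathrm{root}})$ in polynomial time. However, the following hold for all sufficiently large $n$.*

1. *Every real RAM with square roots that solves $\mathrm{HMAR}(f_{\mathrm{root}})$ takes at least $(3/2)^{n-o(n)}$ steps on some query.*
2. *Every arithmetic circuit over $\mathbb C$ that computes $p_{f_{\mathrm{root}}}$ has size at least $(3/2)^{n-o(n)}$.*

The algorithm is again equation (1). The lower bounds, proved in Appendix B, rest on the fact that the values of $f_{\mathrm{root}}$ generate a number field of degree $2^M$. The second bound is tight for this distribution, since Definition 4.1 itself gives a circuit of size $O(n2^k)\le O(n^2(3/2)^n)$.

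## 6 Boolean Functions

Boolean weights give Boolean functions if we perturb parity instead of the uniform distribution. Let $a:\{0,1\}^k\to\{0,1\}$ and let $E:\{0,1\}^k\to\Sigma^n$ be an avoidance code. Define
$$B_a(y,x)=\frac{1-G_{*^n}(x)}2+a(y)\,G_{E(y)}(x).$$
The first term is the parity of $x$. By Lemma 3.1, the second term flips it exactly when $a(y)=1$ and $G_{E(y)}(x)\ne0$. So $B_a$ is Boolean valued. Its marginals are
$$B_a[(m',m)]=\frac{|X_{m'}|}2\big(|X_m|-G_{*^n}[m]\big)+\sum_{w\in\Lambda(m)\cap X_{m'}}a(w)\,G_{E(w)}[m].$$
Hence $B_a\in\mathsf{PM}$ whenever $E$ is efficient and $a\in\mathsf{FP}$. On input lengths not used by the code, we set $B_a=0$.

It follows that tractable marginalization gives arithmetic circuits no advantage over mere tractable evaluation, apart from a constant factor in the number of variables.

**Theorem 6.1.** *For every Boolean valued $a\in\mathsf{FP}$ there is a Boolean valued $B\in\mathsf{PM}$ with the following property. For all large $k$ there are rationals $\alpha$ and $\beta\ne0$ such that*
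$$p_{B_{3k}}(y,\tfrac13,\dots,\tfrac13)=\alpha+\beta\,p_{a_k}(y).$$
*In characteristic zero, a circuit of size $s$ for $p_{B_{3k}}$ therefore gives one of size $s+O(1)$ for $p_{a_k}$.*

*Proof.* Since $1/\rho<2$, for large $k$ we can pad $E_k$ with stars to length $n=2k$. Let $B=B_a$ for this code, and let $h=\nu(k)/3$. Then
$$p_B(y,x)=\frac{1-G_{*^n}(x)}2+\sum_wa(w)\,\delta_w(y)\,G_{E(w)}(x).$$
As in (3), every $G_{E(w)}$ takes the value $\beta=(-2)^h3^{-n}$ at $(\frac13,\dots,\frac13)$. The first term takes the value $\alpha=(1-3^{-n})/2$. ∎

**Corollary 6.2.** *Over a field of characteristic zero, every Boolean valued function in $\mathsf{PM}$ has polynomial size circuits for its multilinear polynomial if and only if $\mathsf{VP}=\mathsf{VNP}$. The same holds with $\mathsf{PHM}$ in place of $\mathsf{PM}$.*

*Proof.* The multilinear polynomial of a Boolean function in $\mathsf{FP}$ lies in $\mathsf{VNP}$ (Valiant, 1979), which gives one direction.

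For the other, let $a$ recognize permutation matrices. If $p_B$ has polynomial size circuits, or if $p_{\tilde B}$ does, then so does $p_a$, by Theorem 6.1 and Lemma 5.1. The permanent equals
$$\prod_i(1+y_i)\cdot p_a\Big(\frac{y_1}{1+y_1},\dots,\frac{y_k}{1+y_k}\Big).$$
Divisions can be removed at polynomial cost (Strassen, 1973), and the permanent is $\mathsf{VNP}$-complete (Valiant, 1979). ∎

With the pair code, the construction has a short closed form:
$$B_a(y,x)=\Big(\bigoplus_{i<j}x_{ij}\Big)\oplus\Big(a(y)\wedge\bigwedge_{i<j}\big[x_{ij}\in\{y_i,y_j\}\big]\Big).\tag{4}$$
This function settles the second open question of Broadrick et al. (2025), on whether marginalization can be inherently sequential.

**Theorem 6.3.** *There is a Boolean valued $B\in\mathsf{PM}$ for which deciding whether $B[m]=v$, given $m$ and an integer $v$, is $\mathsf P$-complete under logarithmic space reductions.*

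*Proof.* Let $a$ be the circuit value problem, which is $\mathsf P$-complete (Ladner, 1975), and let $B$ be the function (4). The decision problem is in $\mathsf P$ because $B\in\mathsf{PM}$.

Given $y$, set $x_{ij}=y_i$ for all $i<j$, and let $v=1\oplus\bigoplus_{i<j}x_{ij}$. Both are computable in logarithmic space. Every bracket in (4) is true, so $B[(y,x)]=v$ if and only if $a(y)=1$. ∎

## 7 Related Work and Conclusion

The closest earlier work is that of Broadrick et al. (2025), to whom the hierarchy and the questions studied here are due. Their separating function is a system of affine constraints. Briquel and Koiran (2009) had shown that the polynomials of such systems can be $\mathsf{VNP}$-complete.

The recent preprints of Claude (2026) and OpenAI (2026) announce $\mathsf{VP}\ne\mathsf{VNP}$, the latter with a lower bound of $\exp(\Omega((\log n/\log\log n)^2))$ for the permanent. Together with Briquel and Koiran's result, or with Corollary 6.2, they rule out polynomial size circuits for some tractable Boolean function. They give no lower bound on Turing machines, and by Corollary 5.3 the Boolean versions of our class separations are equivalent to $\mathsf{FP}\neq\#\mathsf P$. Our exponential bounds use non-Boolean values, so they do not improve the known bounds for the permanent. Theorem 6.1 transfers any future bound for a polynomial time Boolean function with only linear loss in the number of variables.

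Several of our tools are classical. The $3/2$ channel and its rate limit $\log(3/2)$ go back to Elias (1988); see Bhandari and Radhakrishnan (2018) for later work. Appendix A uses concatenation (Forney, 1966), linear algebraic decoding of derivative codes (Guruswami and Wang, 2013), the Wronskian argument of Guruswami and Kopparty (2016), and a simple form of the list pruning of Kopparty et al. (2018). Circuit lower bounds from algebraic coefficients go back to Strassen (1974). Appendix B follows the use of square roots of primes by Baur and Halupczok (1999), with a dimension count in the style of Shoup and Smolensky (1997). What is new here is the link between list decoding and marginalization, which makes these kinds of hardness compatible with tractable marginals.

In summary, the three forms of marginalization are exponentially far apart, with no complexity assumption. Two questions remain. First, is $\mathsf{UFMAC}=\mathsf{PVM}$? This is a version of a question of Koiran and Perifel (2011), and our method does not resolve it. Second, how many bits can a virtual evidence marginal of a function in $\mathsf{PHM}$ require on a query of polynomial length? Theorem 5.2 and Proposition 4.4 place the base of the exponential between $\sqrt{3/2}$ and $3/2$.

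## Appendix A: Avoidance Codes of Optimal Rate

We find a very short code by greedy search and then lengthen it twice by concatenation.

### A.1 A Short Code

**Lemma A.1.** *Let $t\ge10$ be an integer and let $k$ exceed a suitable absolute constant. In time $2^{O(k)}$ one can tabulate a balanced avoidance code on $\{0,1\}^k$ with list size $4t$ and length $b\le(1+1/t)k/\rho+O(\log k)$.*

*Proof.* Let $\lambda=2^{\lceil k/t\rceil}$. Let $b$ be the least positive multiple of three with $(3/2)^b\ge2^k\lambda(b+1)^2$. This $b$ satisfies the stated bound, and $b\le2k$ for large $k$.

Group the words of $\Sigma^b$ by their symbol counts. There are at most $(b+1)^2$ groups and the balanced one is the largest, so there are at least $3^b/(b+1)^2$ balanced words. Exactly $2^b$ words avoid a given $m$. A uniformly random balanced word therefore avoids $m$ with probability at most
$$(b+1)^2(2/3)^b\le\frac1{2^k\lambda}.$$

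Choose the $2^k$ codewords one at a time, allowing repetition. Let $N(m)$ count the choices so far that avoid $m$, and let $\Phi=\sum_m\lambda^{N(m)}$. Initially $\Phi=3^b$. Adding a random balanced word multiplies $\Phi$ by at most $1+2^{-k}$ in expectation. We add the balanced word that minimizes the new $\Phi$, which we find by exhaustive search in time $2^{O(k)}$.

At the end, $\Phi\le e\,3^b$. Hence, for every $m$,
$$N(m)\le\frac{b\log3+\log e}{k/t}\le4t.\qquad∎$$

### A.2 Concatenation

**Lemma A.2.** *Let $t\ge10$, $\ell\ge1$ and $k$ be integers, and put*
$$r=t\ell,\qquad s=tr,\qquad u=\lceil\log k\rceil,\qquad k'=s(u+1).$$
*Assume that $u\ge t$ and $tk'\le k$. Let $E':\{0,1\}^{k'}\to\Sigma^b$ be a balanced avoidance code of list size $\ell$. Then there is a balanced avoidance code $E:\{0,1\}^k\to\Sigma^{Nb}$ of list size $\ell^r$, where $Nk'\le(1+6/t)k$. Given oracles for encoding and for computing the lists of $E'$, the same tasks for $E$ take time polynomial in $k$, $b$ and $\ell^r$.*

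*Proof.* **Encoding.** Let $q$ be the least prime above $2^u$, so that $k<q<2^{u+1}$. Put
$$d=\lceil k/u\rceil,\qquad N=\Big\lceil\frac d{(1-2/t)s}\Big\rceil.$$
Then $N\le d<q$. Since $u\ge t$ and $u+1\le k'\le k/t$, we have $d(u+1)\le(1+2/t)k$. Hence
$$Nk'\le\frac{d(u+1)}{1-2/t}+k'\le(1+6/t)k.$$

Pad the message $w$ with zeros and split it into $d$ blocks of $u$ bits. Read these as the coefficients of a polynomial $P_w\in\mathbb F_q[Z]$ of degree below $d$. For $\alpha=1,\dots,N$, define the linear map
$$J_\alpha(P)=\big(P(\alpha),P'(\alpha),\dots,P^{(s-1)}(\alpha)\big)\in\mathbb F_q^s.$$
We write its values as strings of $k'$ bits. Let $E(w)$ be the concatenation of the words $E'(J_\alpha(P_w))$. It is balanced because each block is.

For $\deg P<d<q$, Taylor expansion shows that $J_\alpha(P)=0$ implies $(Z-\alpha)^s\mid P$. Since $Ns\ge d$, the maps $J_1,\dots,J_N$ are jointly injective on these polynomials.

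**A small subspace contains the list.** Given $m$, compute the list of $E'$ for each of its $N$ blocks, discarding strings that do not represent vectors. This gives sets $S_\alpha\subseteq\mathbb F_q^s$ of size at most $\ell$. By linear algebra, compute the subspace
$$W=\{P:\deg P<d,\ J_\alpha(P)\in\operatorname{span}S_\alpha\text{ for all }\alpha\}.$$
It contains $P_w$ for every $w\in\Lambda(m)$. We claim that $\dim W<r$.

If not, choose $P_1,\dots,P_r\in W$ with degrees $d_1<\dots<d_r$. Consider their Wronskian
$$\Delta=\det\big(P_j^{(i-1)}\big)_{i,j=1}^r.$$
It has degree at most $\sum_jd_j-\binom r2<rd$. Its coefficient in degree $\sum_jd_j-\binom r2$ is the product of the leading coefficients of the $P_j$ and the Vandermonde determinant $\prod_{i<j}(d_j-d_i)$. This is nonzero because $d<q$. So $\Delta\ne0$.

For each $\alpha$, the map $J_\alpha$ sends the span of $P_1,\dots,P_r$ into a space of dimension at most $\ell$. Its kernel on this span has dimension at least $r-\ell$. Change basis so that $r-\ell$ of the polynomials lie in this kernel. This multiplies $\Delta$ by a nonzero constant, and it makes $r-\ell$ columns divisible by $(Z-\alpha)^{s-r}$. Counting roots at all $N$ points gives
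$$\deg\Delta\ge N(r-\ell)(s-r)=Nrs(1-1/t)^2\ge Nrs(1-2/t)\ge rd,$$
a contradiction.

**Recovering the list.** Choose positions $\alpha$ one at a time, each reducing the dimension of the common kernel of the chosen maps $J_\alpha$ on $W$. This gives a set $I$ of fewer than $r$ positions whose maps are jointly injective on $W$.

Each of the at most $\ell^r$ tuples in $\prod_{\alpha\in I}S_\alpha$ determines at most one $P\in W$, which we find by solving a linear system. We keep the polynomials of the form $P_w$ for which $E(w)$ avoids $m$. The resulting messages are exactly $\Lambda(m)$. ∎

### A.3 Proof of Theorem 3.5

Let $t=\lfloor(\log\log k)^{1/3}\rfloor$, and put
$$\ell_0=4t,\qquad\ell_1=\ell_0^{\,t\ell_0},\qquad\ell_2=\ell_1^{\,t\ell_1}.$$
Then $\log\ell_1=O(t^2\log t)=o(\log\log k)$, so $\ell_1=(\log k)^{o(1)}$. In turn $\log\ell_2=(\log k)^{o(1)}$, so $\ell_2=k^{o(1)}$. Next put
$$k_1=t^2\ell_1(\lceil\log k\rceil+1),\qquad k_0=t^2\ell_0(\lceil\log k_1\rceil+1).$$
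We have $\log k\le k_1\le(\log k)^{1+o(1)}$. Also $k_0\to\infty$ and $k_0=O((\log\log k)^2)$.

Lemma A.1 gives a code on $k_0$ bits with list size $\ell_0$ and length $b\le(1+o(1))k_0/\rho$. It is tabulated in time $2^{O(k_0)}=k^{o(1)}$.

For large $k$ we have $t\ge10$, $\log k_1\ge t$, $tk_0\le k_1$ and $tk_1\le k$. So Lemma A.2 applies twice. The first application gives a code on $k_1$ bits with list size $\ell_1$. The second gives a code on $k$ bits with list size $\ell_2\le k$. The final code is balanced and efficient, and its length satisfies
$$\nu(k)\le(1+6/t)^2\,\frac k{k_0}\,b\le(1+o(1))\,k/\rho.$$
The matching lower bound on $\nu(k)$ follows from $2^k\le k\,(3/2)^{\nu(k)}$. ∎

## Appendix B: Proof of Theorem 5.4

For a finite set $S$ of primes, the $2^{|S|}$ products of subsets of $\{\sqrt w:w\in S\}$ are linearly independent over $\mathbb Q$ (Besicovitch, 1940). So these roots generate a Galois extension of degree $2^{|S|}$, whose automorphisms change their signs independently. Consider a number
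$$\theta=r_0+\sum_{w\in S}r_w\sqrt w,\qquad r_0\in\mathbb Q,\quad r_w\in\mathbb Q\setminus\{0\}.\tag{5}$$
No nontrivial automorphism fixes $\theta$. Hence $\theta$ has degree $2^{|S|}$, and each $\sqrt w$ with $w\in S$ is a rational polynomial in $\theta$ of degree below $2^{|S|}$.

### B.1 Real RAMs

On a query to $\mathrm{HMAR}$, the machine starts with rational data. Each step at most doubles the degree of the number field generated by all the values it has computed. By (2), the answer to the query $(*^n,h)$ has the form (5) with $S=\mathcal P$, so it has degree $2^M$. The machine therefore takes at least $M\ge(3/2)^{n-o(n)}$ steps. ∎

### B.2 Circuits

At the cost of a constant factor in size, we may assume that sums and products have two children and that constants occur only at leaves. The next lemma shows that the values of a circuit depend on few parameters, with low degree, however large its intermediate degrees are.

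**Lemma B.1.** *Suppose such a circuit with $s$ nodes computes $p\in\mathbb C[x_1,\dots,x_n]$ of degree at most $n$. Then there is a point $\zeta\in\mathbb C^s$ with the following property. For every $v\in\{0,1\}^n$, there is $F_v\in\mathbb Z[z_1,\dots,z_s]$ of degree at most $sn$ with $F_v(\zeta)=p(v)$.*

*Proof.* Number the nodes in topological order, with the output last. Let $\zeta_j$ be the constant term of the polynomial computed at node $j$. Define $R_j\in\mathbb Z[x,z]$ as follows.

- At a leaf, $R_j$ is its variable, or $0$ if the leaf is a constant.
- At a sum with children $i$ and $i'$, let $R_j=R_i+R_{i'}$.
- At a product with children $i$ and $i'$, let $R_j=z_iR_{i'}+z_{i'}R_i+R_iR_{i'}$.

By induction, every monomial of $R_j$ has some degree $d\ge1$ in $x$, and node $j$ computes $\zeta_j+R_j(x,\zeta)$. Such a monomial has degree at most $jd$ in $z$. Indeed, at a product node this degree is at most $(j-1)d+1$ in the first two terms and at most $(j-1)d$ in the third.

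Delete from $z_s+R_s$ all monomials of degree above $n$ in $x$. Since $\deg p\le n$, the result still specializes to $p$ at $z=\zeta$. Substituting $x=v$ gives $F_v$. ∎

Apply the lemma to a circuit with $s$ nodes for $p_{f_{\mathrm{root}}}$. We may assume that $s\le M$, since otherwise we are done.

For each $w\in\mathcal P$, choose a Boolean point $v$ with $G_{E(w)}(v)\ne0$. By (1), the value $f_{\mathrm{root}}(v)$ has the form (5) with $w\in S$ and $|S|\le n$. So $\sqrt w$ is a rational polynomial of degree below $2^n$ in $f_{\mathrm{root}}(v)$. Composing this polynomial with $F_v$ gives
$$Q_w\in\mathbb Q[z_1,\dots,z_s],\qquad\deg Q_w\le2^nsn,\qquad Q_w(\zeta)=\sqrt w.$$

The $2^M$ products $\prod_{w\in S}Q_w$, for $S\subseteq\mathcal P$, are linearly independent over $\mathbb Q$, because their values at $\zeta$ are. They are polynomials in $s$ variables of degree at most $M2^nsn$. Since $s\le M\le2^n$, comparing dimensions gives
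$$2^M\le(M2^nsn+1)^s\le2^{4ns}.$$
Therefore $s\ge M/(4n)\ge(3/2)^{n-o(n)}$. ∎
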